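# A short proof of the heat content asymptotics for Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cygan and Grzywny found the small-time heat content of a set of finite perimeter for isotropic Lévy processes whose characteristic exponent varies regularly with index $\alpha\in(1,2]$. We give a short, self-contained proof. The heat content is the expectation of a fixed function of $X_t$. We replace that function by a superposition of cosines with the same behaviour at the origin, whose expectation is explicit. The proof uses no transition densities, no stable laws and no theorem on regular variation. We also reprove the other two theorems of their paper and obtain the leading term for every Lévy process of infinite variation.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$ with $X_0=0$ and $\mathbb E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, where
$$\psi(\xi)=\xi\cdot A\xi-i\xi\cdot\gamma-\int\big(e^{i\xi\cdot y}-1-i\xi\cdot y\,\mathbf 1_{|y|<1}\big)\,\nu(dy).$$
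Throughout, $\Omega\subset\mathbb R^d$ is a Borel set, not necessarily open or bounded, with $0<|\Omega|<\infty$ and finite perimeter
$$P=\operatorname{Per}(\Omega)=\sup\Big\{\int_\Omega\operatorname{div}v\,dx:\ v\in C^1_c(\mathbb R^d;\mathbb R^d),\ |v|\le1\Big\}.$$
The heat content is
$$H(t)=\int_\Omega\mathbb P(x+X_t\notin\Omega)\,dx .$$

If $X$ is isotropic, then $\psi$ is radial and nonnegative, and we write $\psi(\xi)=\psi(|\xi|)$. We put $\psi^-(u)=\inf\{r\ge0:\sup_{s\le r}\psi(s)\ge u\}$. The main theorem of Cygan and Grzywny is the following.

**Theorem A** ([4, Theorem 2]). *Let $X$ be isotropic, and let $\psi$ be regularly varying of index $\alpha\in(1,2]$, that is, $\psi(us)/\psi(s)\to u^\alpha$ as $s\to\infty$ for each $u>0$. Then*
$$\lim_{t\to0}\psi^-(1/t)\,H(t)=\frac{\Gamma(1-1/\alpha)}{\pi}\operatorname{Per}(\Omega).$$

Their paper has two further theorems: a limit for processes of finite variation and an upper bound for all Lévy processes. These are Theorems B and C below.

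### Previous work

Theorem A was proved for Brownian motion by Miranda, Pallara, Paronetto and Preunkert [11]. Stable processes were treated by Acuña Valverde [1, 2].

The proof of the general case in [4] rescales the transition density and splits space into three regions. It relies on:

- Galerne's theorems on the covariogram [8];
- the existence of transition densities and an upper bound for them;
- a local limit theorem for these densities;
- Pruitt's tail inequality and the comparison of Pruitt's function with $\psi$;
- Potter's bounds, Karamata's theorem and asymptotic inversion of regularly varying functions;
- the first moment of an isotropic stable law.

The sequel [5] extends Theorem A to symmetric processes under multivariate regular variation. It builds on the same method, including the local limit theorem.

Results of Bourgain–Brezis–Mironescu type [6, 7, 9] apply to general families of kernels. To deduce Theorem A from them, one must still verify a concentration hypothesis and find the asymptotics of a truncated first moment of $X_t$. The papers [10, 12] prove analogues for a different quantity, the spectral heat content of bounded $C^{1,1}$ sets.

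### What is new

1. **A simpler proof of Theorem A (Section 2).** It consists of one pointwise comparison and one application of dominated convergence on the half-line. Of the six ingredients above, only the first-order behaviour of the covariogram remains, and we prove it. The outside tools are the Riesz representation theorem, basic integration theory, and $\int_0^\infty(1-\cos v)v^{-2}\,dv=\pi/2$.
2. **Short proofs of Theorems B and C (Sections 3 and 4).** They use neither generators nor Pruitt's inequality.
3. **A more general formula (Section 5).** The same comparison gives the leading term of $H$ for every Lévy process of infinite variation, with no symmetry or scaling assumption. To my knowledge this formula is new.

Several of the devices are classical. Lemma 1 is essentially Galerne's result [8]. Expressing absolute moments through characteristic functions is a standard technique; see von Bahr and Esseen [3]. The function $G$ below comes from Lévy's truncation inequality, and (5) is an elementary case of Potter's bound.

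## 2. Proof of Theorem A

Let $f=\mathbf 1_\Omega$ and
$$\varphi(y)=|\{x\in\Omega:\ x+y\notin\Omega\}|=\tfrac12\|f(\cdot+y)-f\|_{L^1}.$$
The function $\varphi$ is even, lies between $0$ and $|\Omega|$, and tends to $|\Omega|$ at infinity. By Tonelli's theorem,
$$H(t)=\mathbb E\,\varphi(X_t).\tag{1}$$

### Step 1. The function $\varphi$ near the origin

Since $P<\infty$, the Riesz representation theorem gives a positive measure $\mu$ of total mass $P$ and a Borel unit vector field $n$ such that
$$\int_\Omega\operatorname{div}v\,dx=\int v\cdot n\,d\mu\qquad\text{for all }v\in C_c^1(\mathbb R^d;\mathbb R^d).$$
For a smooth set, these are the surface measure and the outer normal. Put
$$N(y)=\frac12\int|y\cdot n|\,d\mu\ \le\ \frac P2|y| .$$

**Lemma 1.** *The function $\varphi$ is $P/2$-Lipschitz, $N(y)>0$ for $y\ne0$, and $\varphi(y)/N(y)\to1$ as $y\to0$.*

*Proof.* Let $w$ range over the functions in $C_c^1(\mathbb R^d)$ with $|w|\le1$. The fundamental theorem of calculus and the choice $v=w(\cdot+sy)\,y$ give
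$$\int\big(f(x-y)-f(x)\big)w(x)\,dx=\int_0^1\!\!\int_\Omega y\cdot\nabla w(x+sy)\,dx\,ds=\int_0^1\!\!\int w(x+sy)\,y\cdot n(x)\,\mu(dx)\,ds .$$
The supremum of the left side over $w$ is $2\varphi(y)$, so $\varphi\le N$. In particular, $N$ is positive far from the origin. By homogeneity it is positive at every $y\neq0$.

Now replace $y$ by $ry$ in the identity, divide by $r$ and let $r\downarrow0$. This gives
$$\liminf_{r\downarrow0}\frac{2\varphi(ry)}r\ge\int w\,(y\cdot n)\,d\mu .$$
The supremum of the right side over $w$ is $2N(y)$. Hence $\varphi(ry)/r\to N(y)$.

By the triangle inequality in $L^1$,
$$|\varphi(y)-\varphi(z)|\le\varphi(y-z)\le\tfrac P2|y-z| .$$
So the functions $y\mapsto\varphi(ry)/r$ are all $P/2$-Lipschitz, and they converge uniformly on the unit sphere. Since $N$ has a positive minimum there, $\varphi/N\to1$ at the origin. ∎

### Step 2. Comparison with cosines

Fix $\lambda>0$ and define
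$$k_\lambda(x)=\frac1\pi\int_\lambda^\infty(1-\cos sx)\,\frac{ds}{s^2}=\frac{|x|}\pi\int_{\lambda|x|}^\infty(1-\cos v)\,\frac{dv}{v^2},\qquad x\in\mathbb R.\tag{2}$$
The first expression shows that $k_\lambda$ is nonnegative and bounded. The second shows that $k_\lambda(x)\sim|x|/2$ as $x\to0$. Since $|y\cdot n|\le|y|$, the function
$$F(y)=\int k_\lambda(y\cdot n)\,d\mu$$
is bounded and satisfies $F(y)/N(y)\to1$ as $y\to0$, just as $\varphi$ does. By Tonelli's theorem its expectation is explicit:
$$I(t):=\mathbb E\,F(X_t)=\frac1\pi\int\!\!\int_\lambda^\infty\big(1-\operatorname{Re}e^{-t\psi(sn)}\big)\frac{ds}{s^2}\,d\mu .\tag{3}$$

**Lemma 2.** *Let $X$ be any Lévy process. For each $\varepsilon>0$ there is $C_\varepsilon<\infty$ such that*
$$|H(t)-I(t)|\le\varepsilon I(t)+C_\varepsilon t\qquad\text{for all }t>0.\tag{4}$$

*Proof.* By Lemma 1, $\varphi/F\to1$ at the origin. So $|\varphi-F|\le\varepsilon F$ on some ball $|y|\le\delta$.

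Let $G(y)=\int_{|\xi|\le1}(1-\cos\xi\cdot y)\,d\xi$. This function is continuous and positive for $y\neq0$. By the Riemann–Lebesgue lemma it has a positive limit at infinity, so $\inf_{|y|\ge\delta}G>0$. Since $\varphi-F$ is bounded, there is a constant $C$ with
$$|\varphi-F|\le\varepsilon F+CG\qquad\text{on }\mathbb R^d .$$
Evaluate this at $X_t$ and take expectations. Since $|1-e^{-z}|\le|z|$ for $\operatorname{Re}z\ge0$, we have $\mathbb E\,G(X_t)\le t\int_{|\xi|\le1}|\psi(\xi)|\,d\xi$, and (4) follows. ∎

### Step 3. Evaluation of $I(t)$

Assume the hypotheses of Theorem A. Fix $\beta\in(1,\alpha)$, and choose $\lambda$ so large that
$$\psi(2s)\ge2^\beta\psi(s)>0\qquad\text{for }s\ge\lambda .$$
The function $\psi$ is continuous and unbounded, and $\psi(0)=0$. So $a=\psi^-(1/t)$ is the first point at which $\psi$ reaches $1/t$. Thus $t\psi(a)=1$, $t\psi\le1$ on $[0,a]$, and $a\to\infty$ as $t\to0$.

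For $\lambda\le s\le a$, take the integer $j\ge0$ with $a/2<2^js\le a$. Then
$$t\psi(s)\le2^{-j\beta}\,t\psi(2^js)\le(2s/a)^\beta .\tag{5}$$
The case $s=\lambda$ gives $at=O(a^{1-\beta})$, so $at\to0$.

By isotropy, $\psi(sn)=\psi(s)$. The substitution $s=au$ in (3) gives
$$aI(t)=\frac P\pi\int_{\lambda/a}^\infty\big(1-e^{-\psi(au)/\psi(a)}\big)\frac{du}{u^2}.$$
By (5), the integrand is at most $\min\{(2u)^\beta,1\}\,u^{-2}$, which is integrable on $(0,\infty)$. Dominated convergence and integration by parts yield
$$aI(t)\longrightarrow\frac P\pi\int_0^\infty\big(1-e^{-u^\alpha}\big)\frac{du}{u^2}=\frac P\pi\int_0^\infty\alpha u^{\alpha-2}e^{-u^\alpha}\,du=\frac P\pi\,\Gamma(1-1/\alpha).$$
Multiply (4) by $a$, let $t\to0$, and then let $\varepsilon\to0$. It follows that $aH(t)$ has the same limit. This proves Theorem A. ∎

## 3. Processes of finite variation

The process $X$ has finite variation exactly when $A=0$ and $\int_{|y|<1}|y|\,\nu(dy)<\infty$. In that case the Lévy–Itô decomposition reads
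$$X_t=-t\gamma_0+\sum_{s\le t}\Delta X_s,\qquad\gamma_0=\int_{|y|<1}y\,\nu(dy)-\gamma ,$$
where the jumps form a Poisson point process of intensity $ds\,\nu(dy)$; see [13, Sections 19 and 21].

As in [4], put $\operatorname{Per}_X(\Omega)=\int_\Omega\nu(\Omega^c-x)\,dx$. For a unit vector $u$, put
$$V_u(\Omega)=\sup\Big\{\int_\Omega u\cdot\nabla w\,dx:\ w\in C_c^1(\mathbb R^d),\ |w|\le1\Big\}.$$
By Tonelli's theorem, $\operatorname{Per}_X(\Omega)=\int\varphi\,d\nu$. This is finite because $\varphi(y)\le\min\{P|y|/2,|\Omega|\}$. By the definition of $\mu$ and $n$, we have $V_u(\Omega)=2N(u)$.

**Theorem B** ([4, Theorem 3]). *If $X$ has finite variation, then*
$$\lim_{t\to0}\frac{H(t)}t=\operatorname{Per}_X(\Omega)+\frac{|\gamma_0|}2V_{\gamma_0/|\gamma_0|}(\Omega),$$
*where the last term is $0$ if $\gamma_0=0$.*

*Proof.* Fix $\varepsilon>0$. Let $Y_t$ be $X_t$ with the jumps of size at most $\varepsilon$ removed. By (1) and the Lipschitz bound,
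$$|H(t)-\mathbb E\varphi(Y_t)|\le\frac P2\,\mathbb E|X_t-Y_t|\le\frac{Pt}2\int_{|y|\le\varepsilon}|y|\,\nu(dy).$$
The number of remaining jumps is Poisson with mean $mt$, where $m=\nu(|y|>\varepsilon)$. According as there are none, one, or at least two,
$$\mathbb E\varphi(Y_t)=e^{-mt}\varphi(-t\gamma_0)+te^{-mt}\int_{|y|>\varepsilon}\varphi(y-t\gamma_0)\,\nu(dy)+O(t^2).$$
By Lemma 1, $t^{-1}\mathbb E\varphi(Y_t)\to N(\gamma_0)+\int_{|y|>\varepsilon}\varphi\,d\nu$. Letting $\varepsilon\to0$ gives $H(t)/t\to N(\gamma_0)+\int\varphi\,d\nu$, as claimed. ∎

## 4. The general upper bound

Pruitt's function is $h(r)=K(r)+|\gamma_r|/r$, where
$$K(r)=\frac{\|A\|}{r^2}+\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu(dy),\qquad\gamma_r=\gamma+\int y\,\big(\mathbf 1_{|y|<r}-\mathbf 1_{|y|<1}\big)\,\nu(dy).$$
For nonsymmetric processes $h$ need not be monotone. We therefore define $h^{-1}(u)=\sup\{r>0:h(r)\ge u\}$, with $\sup\emptyset=0$. This agrees with the ordinary inverse when $h$ is continuous and strictly decreasing.

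**Theorem C** ([4, Theorem 1]). *There is a constant $C_1=C_1(d)$ such that, for every Lévy process and every $t>0$,*
$$H(t)\le C_1\,t\operatorname{Per}(\Omega)\int_\rho^Rh(r)\,dr,\qquad\text{where }R=\frac{2|\Omega|}{\operatorname{Per}(\Omega)},\quad\rho=\frac R2\wedge h^{-1}(1/t).$$

*Proof.* The function $k_1$ in (2) is continuous and positive away from $0$. It is asymptotic to $|x|/2$ at $0$ and tends to $1/\pi$ at infinity. So $|x|\wedge1\le c\,k_1(x)$ for an absolute constant $c$. Since $k_{1/R}(x)=Rk_1(x/R)$,
$$\varphi(y)\le\frac P2\big(|y|\wedge R\big)\le\frac{cP}2\sum_{j=1}^dk_{1/R}(y_j).$$

The formula for $\psi$ remains valid with $\gamma_r$ and $\mathbf 1_{|y|<r}$ in place of $\gamma$ and $\mathbf 1_{|y|<1}$. Estimating it term by term gives $|\psi(\xi)|\le2h(r)$ for $|\xi|=1/r$. Take expectations in the last display and substitute $s=1/r$ in (2):
$$H(t)\le\frac{cP}{2\pi}\sum_{j=1}^d\int_0^R\big|1-e^{-t\psi(e_j/r)}\big|\,dr\le\frac{cdP}\pi\int_0^R\big(1\wedge th(r)\big)\,dr\le\frac{cdP}\pi\Big(\rho+t\int_\rho^Rh(r)\,dr\Big).$$

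It remains to absorb the term $\rho$. If $0<s\le2r$, then
$$K(r)\le K(s/2)\le4K(s),\qquad|\gamma_r-\gamma_s|\le2r\,\nu(|y|\ge s/2)\le8rK(s).$$
Hence $h(r)\le12K(s)+2|\gamma_s|/s\le12h(s)$.

For each $s\in(\rho,2\rho)$, the definition of $\rho$ provides $r>s/2$ with $th(r)\ge1$. Therefore $th(s)\ge1/12$. Since $2\rho\le R$, we obtain $\rho\le12t\int_\rho^Rh(s)\,ds$. The theorem follows with $C_1=13cd/\pi$. ∎

## 5. All processes of infinite variation

Lemma 2 assumed nothing about $X$, and it covers every process left out by Theorem B.

**Corollary D.** *Let $X$ be any Lévy process of infinite variation. Then, as $t\to0$,*
$$H(t)\sim\frac1\pi\int\!\!\int_1^\infty\big(1-\operatorname{Re}e^{-t\psi(s\,n(x))}\big)\frac{ds}{s^2}\,\mu(dx).$$
*In particular, if $X$ is also isotropic, then*
$$H(t)\sim\frac{\operatorname{Per}(\Omega)}\pi\int_1^\infty\big(1-e^{-t\psi(s)}\big)\frac{ds}{s^2}.$$

*Proof.* Take $\lambda=1$. By (4), it suffices to show that $I(t)/t\to\infty$. Fatou's lemma in (3) gives
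$$\liminf_{t\to0}\frac{I(t)}t\ge\frac1\pi\int\!\!\int_1^\infty\operatorname{Re}\psi(sn)\,\frac{ds}{s^2}\,d\mu=\frac1\pi\int_1^\infty\Big(\int n\cdot An\,d\mu\Big)ds+\int F\,d\nu .$$
Both terms on the right are nonnegative.

If $A\ne0$, let $y$ be a unit eigenvector with eigenvalue $\kappa>0$. Then $n\cdot An\ge\kappa(y\cdot n)^2$. Since $N(y)>0$, the first term is infinite.

If $A=0$, then $\int_{|y|<\delta}|y|\,\nu(dy)=\infty$ for every $\delta>0$. Near the origin $F\sim N$, and $N(y)$ is at least a positive multiple of $|y|$. So the second term is infinite. ∎

For example, $\psi(\xi)=|\xi|$ gives $H(t)\sim\pi^{-1}\operatorname{Per}(\Omega)\,t\log(1/t)$. This is the critical case of the Cauchy process studied in [1, 2], for which the results of [4] give only two-sided bounds.
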